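\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Complete cmc-$1$ surfaces in hyperbolic space\\ with prescribed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

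\begin{abstract}
{\em Let $X$ be a compact Riemann surface of genus $g$ with $n$ points removed. We show that every $SU(2)$ representation of its fundamental group is the monodromy of a properly immersed, hence complete, cmc-$1$ surface of finite total curvature in hyperbolic space. If $n\geq 1$, the surface can be taken conformal to $X$ itself, with at most one irregular end. If all the ends have to be regular, then $6g-3+n$ additional punctures suffice for every non-abelian representation, and for generic data no smaller number does.}
\vskip3mm
\noindent{\scriptsize {\bf Key words:} Bryant surface, finite total curvature, monodromy, flat bundle, spectral curve.}
\end{abstract}

\subsection*{Introduction}

Surfaces of constant mean curvature one (cmc-$1$) in the hyperbolic space $\cH^3=SL(2,\bC)/SU(2)$ are governed by holomorphic data. Bryant \cite{bryant} showed that a conformal cmc-$1$ immersion $f:X\to\cH^3$ can be written as $f=AA^*$, where $A$ is a holomorphic immersion of the universal cover of $X$ into $SL(2,\bC)$ with $\det dA=0$. Continuation along a loop multiplies $A$ on the right by a unitary matrix. This defines, up to conjugation, the monodromy
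$$m(f):\Pi_1(X)\to SU(2).$$
We ask which conformal structures and which monodromies occur for complete surfaces of finite total curvature.

Throughout, $Y$ is a compact connected Riemann surface of genus $g$, $H\subset Y$ is a set of $n\geq0$ points, and $m:\Pi_1(Y\setminus H)\to SU(2)$ is a homomorphism. For a finite set $D\subset Y\setminus H$, we say that an immersion $f$ of $Y\setminus(H\cup D)$ {\em has monodromy} $m$ if $m(f)=mj_*$, where $j$ is the inclusion into $Y\setminus H$.

Pirola \cite{pirola} proved that, when the image of $m$ is not abelian, such an immersion exists for some $D$, with meromorphic data. He finds a possibly branched surface whose polar divisor has degree $7g-3+n$, and then deletes the branch points as well as the poles. As he points out, this leaves open whether the surface can be both complete and immersed. Our first result answers this question and removes the hypothesis on $m$. Recall that an end is {\em regular} if the hyperbolic Gauss map is meromorphic at the puncture, and that a proper immersion is complete.
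\bigskip

\noindent{\bf Theorem A (Existence).} {\em For every $Y$, $H$ and $m$ there are a finite set $D\subset Y\setminus H$ and a proper conformal cmc-$1$ immersion $f:Y\setminus(H\cup D)\to\cH^3$ with monodromy $m$, finite total curvature and regular ends. If the image of $m$ is not abelian, one can take
$$\#D\leq 6g-3+n.$$
If it is abelian, one can take $\#D\leq 6g+1+n$.}
\bigskip

In the non-abelian case the bound is optimal for all $g$ and $n$. As usual, {\em very general} means outside a countable union of proper algebraic subsets. {\em Almost every} refers to the Lebesgue measure class on the manifold of non-abelian homomorphisms.
\bigskip

\noindent{\bf Theorem B (Sharpness).} {\em Let $2g-2+n>0$ and let $(Y,H)$ be very general. For almost every $m$, any complete conformal cmc-$1$ immersion of $Y\setminus(H\cup D)$ with monodromy $m$, finite total curvature and regular ends satisfies
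$$\#D\geq 6g-3+n.$$}

The additional punctures become unnecessary as soon as a single end is allowed to be irregular.
\bigskip

\noindent{\bf Theorem C (Prescribed ends).} {\em Let $H\neq\emptyset$ and $p_0\in H$. For every $m$ there is a proper conformal cmc-$1$ immersion $f:Y\setminus H\to\cH^3$ of finite total curvature with $m(f)=m$, all of whose ends other than $p_0$ are regular.}
\bigskip

In particular, every compact Riemann surface with a nonempty finite set removed carries a complete cmc-$1$ immersion of finite total curvature. By Theorem B, the exception made for $p_0$ cannot be dropped when $2g-2+n>0$ and $(g,n)\neq(0,3)$. We count ends without multiplicity. We do not claim that they are embedded, nor that the abelian bound in Theorem A is optimal.

Complete examples of finite total curvature have been obtained by explicit formulas, by deforming symmetric minimal surfaces, and by gluing horospheres \cite{uy,ruy,pp,traizet}; for the three-punctured sphere see \cite{uy2}. These methods do not prescribe an arbitrary conformal structure. That was achieved by Alarc\'on, Castro-Infantes and Hidalgo \cite{ach} for complete immersions, and by Alarc\'on and Hidalgo \cite{ah} for proper ones, on any open Riemann surface. Their surfaces come from single-valued null curves, so the monodromy is trivial, and they are obtained by a limiting process that gives no bound on the total curvature. The Euclidean counterpart of Theorem C, with flux in place of monodromy, is known; see \cite{alopez,alarusson}.

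The proof of Theorem A uses the flat bundles of \cite{pirola}. We fix the direction of one section of the frame and force this section to have a zero or a pole wherever a branch point could occur. The period problem then reduces to $2g$ homogeneous quadratic equations. For Theorem B we let the connection tend to infinity in the direction of a Higgs field. A Prym variety then accounts for $3g-3+n$ of the ends, and the moduli of the curve account for $3g$ more. For Theorem C we push the additional ends into $p_0$ by algebraic approximation.

Section 1 fixes notation and studies ends. Theorem A is proved in section 2. Section 3 contains an estimate on ramification points, from which Theorem B is deduced in section 4. Section 5 proves Theorem C and is independent of sections 3 and 4.

\section{Bryant frames and their ends}

\subsection{The flat bundle}

Set $X=Y\setminus H$. Let $(F,\nabla)$ be the flat rank two bundle on $X$ defined by $m$. It has a parallel hermitian metric and a parallel volume form $\wedge$. It is irreducible exactly when the image of $m$ is not abelian.

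Let $z$ be a coordinate centred at $p\in Y$. Near $p$ there are a multivalued parallel unitary frame $h_1,h_2$ with $h_1\wedge h_2=1$ and a number $\alpha\in[0,\frac12]$ such that
$$e_1=z^{\alpha}h_1,\qquad e_2=z^{-\alpha}h_2$$
are single-valued. If $p\notin H$ then $\alpha=0$. These frames extend $F$ to a holomorphic bundle $E$ on $Y$ with $\det E=\cO_Y$, and $\nabla$ to a logarithmic connection $E\to E\otimes\omega_Y(H)$. Zeros and poles of sections always refer to $E$. We have
\begin{equation}\label{norm}
|ae_1+be_2|^2=|a|^2|z|^{2\alpha}+|b|^2|z|^{-2\alpha}.
\end{equation}
We write $\End_0E$ for the bundle of trace-free endomorphisms.

\subsection{The representation formula}\label{repr}

We use Bryant's theorem in the global form given in \cite[\S1 and \S5]{pirola}. A {\em $\cB$-frame} on an open subset of $X$ is a pair of holomorphic sections $s,t$ of $F$ with
$$s\wedge t=1,\qquad \nabla s\wedge\nabla t=0.$$
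Its {\em Higgs field} is the section $\Theta$ of $\End_0F\otimes\omega_X$ defined by $\nabla s=\Theta s$ and $\nabla t=\Theta t$. It is nilpotent. If $\Theta$ has no zeros, the Gram matrix $f$ of $(s,t)$ is a conformal cmc-$1$ immersion with monodromy $m$, and every such immersion arises in this way. Moreover
\begin{equation}\label{dist}
2\cosh\,{\rm dist}(f,{\rm Id})=|s|^2+|t|^2.
\end{equation}
Conversely, let $\Theta$ be holomorphic and nilpotent, and suppose that $\nabla-\Theta$ has trivial monodromy. Then two parallel sections of $\nabla-\Theta$ with $s\wedge t=1$ form a $\cB$-frame with Higgs field $\Theta$.

The {\em hyperbolic Gauss map} $G$ is defined by $\nabla s=G\,\nabla t$, so $\ker\Theta$ is spanned by $s-Gt$. If $G$ is constant, $F$ has a nonzero parallel section and $m$ is trivial. The {\em secondary Gauss map} is the line $\ker\Theta$ read in a parallel unitary frame. It is a multivalued map to $\bP^1$, and its spherical area is minus the total curvature of $f$ \cite{bryant,uy}.

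\subsection{Proper ends}

Let $(s,t)$ be the $\cB$-frame of an immersion of a small punctured disk around $p\in Y$. In view of (\ref{dist}), we call the end {\em proper} if $|s|^2+|t|^2\to\infty$ at $p$.

\begin{lemma}\label{ends}
\begin{enumerate}
\item[a)] If $\Theta$ is meromorphic at $p$, the end has finite total curvature.
\item[b)] If $s$ and $t$ are meromorphic at $p$, the end is regular and has finite total curvature. It is proper unless $\alpha=0$ and both $s$ and $t$ are holomorphic at $p$.
\item[c)] If the end is complete, regular and of finite total curvature, and $G$ is not constant, then $s$ and $t$ are meromorphic at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The secondary Gauss map is $z^{2\alpha}$ times a meromorphic function, or is constant. So it has finite area near $p$.

b) Here $\Theta$ and $G$ are meromorphic. By (\ref{norm}), each of $|s|$ and $|t|$ is comparable to a power of $|z|$ with exponent in $\pm\alpha+\bZ$. If the end is not proper, both are bounded. Since $|s||t|\geq1$, both exponents are then zero. Hence $\alpha=0$ and $s,t$ are holomorphic.

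c) By \cite[Proposition 4]{bryant} (see also \cite{uy}), the secondary Gauss map of a complete end of finite total curvature is, up to a rotation, a real power of a local coordinate. Therefore $\ker\Theta$ is spanned by a section $e$ that is meromorphic at $p$. Write $\xi=s-Gt=ue$. Then $\nabla\xi=-dG\cdot t$, so $u^2\,e\wedge\nabla e=-dG$. Thus $u$ is meromorphic at $p$, and so are $t=-\nabla\xi/dG$ and $s=\xi+Gt$.
\end{proof}

\begin{lemma}\label{irregular}
If $\Theta$ is meromorphic and has a pole at $p$, the end is proper.
\end{lemma}
\begin{proof}
If $\nabla-\Theta$ has a regular singularity, its single-valued solutions $s,t$ are meromorphic. Then Lemma \ref{ends} b) applies, because in the excluded case $\Theta$ is holomorphic.

Suppose the singularity is irregular. We apply the Hukuhara--Turrittin theorem \cite[Theorem 19.1]{wasow} to this trace-free system of rank two. Every direction at $p$ lies in an open sector on which there is a basis of solutions
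$$v_\pm=\exp(\pm\varphi)\,w_\pm,\qquad \varphi=P(z^{-1/r})+\mu\log z,\qquad w_+\wedge w_-=1.$$
Here $P$ is a non-constant polynomial, $r\geq 1$ is an integer, $\mu\in\bC$, and $w_\pm$ have nonzero asymptotic Laurent expansions in $z^{1/r}$. Denote by a prime the derivative with respect to $z$, taken with $\nabla$ on sections. On a smaller sector the expansions may be differentiated, and (\ref{norm}) gives $|w_\pm'|\leq C|w_\pm|/|z|$. Since $\det\Theta=0$, we have $v_+'\wedge v_-'=0$, that is,
$$(\varphi')^2=\varphi'\,(w_+\wedge w_-'-w_+'\wedge w_-)+w_+'\wedge w_-'.$$
Hence $|z\varphi'|^2\leq C'\,|w_+||w_-|\,(1+|z\varphi'|)$. As $|z\varphi'|\to\infty$, we get
$$|v_+||v_-|=|w_+||w_-|\to\infty.$$
The $v_\pm$ are constant linear combinations of $s$ and $t$, so $|s|^2+|t|^2\to\infty$ in the sector. Finitely many such sectors cover a punctured neighbourhood of $p$.
\end{proof}

\section{Existence results}

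\subsection{Frames with one prescribed direction}

Let $\ell\subset E$ be a line subbundle with local generator $e$. The forms $e\wedge\nabla e$ define a section
$$\beta_\ell\in H^0(Y,\ell^{-2}\otimes\omega_Y(H)).$$
It vanishes identically if and only if $\ell$ is parallel. Otherwise we let $R(\ell)$ be the finite set of its zeros in $X$.

\begin{proposition}\label{construction}
Let $\ell\subset E$ be a non-parallel line subbundle, and let $T\supset H\cup R(\ell)$ be a finite set with at least two points. There are a set $T'$ of at most $3g$ points and a $\cB$-frame on $Y\setminus(T\cup T')$, meromorphic on $Y$, that defines a proper immersion with non-constant hyperbolic Gauss map.
\end{proposition}
\begin{proof}
Let $\sigma\neq0$ be a meromorphic section of $\ell^{-1}$. Put $u=\sigma(e)$ and
\begin{equation}\label{xi}
t=\frac eu,\qquad \xi=\frac{du\cdot e-u\,\nabla e}{e\wedge\nabla e},\qquad \eta(\sigma)=\xi\wedge\nabla\xi
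\end{equation}
(compare Small's formula \cite{small}). These expressions do not depend on $e$. Thus $t$ and $\xi$ are meromorphic sections of $E$, and $\eta(\sigma)$ is a meromorphic $1$-form on $Y$. We have $\xi\wedge t=1$ and $\xi\wedge\nabla t=0$. Differentiating the first relation gives $\nabla\xi\wedge t=0$, whence
\begin{equation}\label{dxi}
\nabla\xi=\eta(\sigma)\,t.
\end{equation}
Note that $\xi$ is {\em linear} in $\sigma$, so $\eta(\sigma)$ is quadratic in $\sigma$.

Outside $T$, the section $\xi$ is holomorphic wherever $\sigma$ is. At $p\in T$ we have $\ord_p\xi\geq\ord_p\sigma-c$, with $c\geq0$ independent of $\sigma$ and $p$. Fix an integer $r>\max(c,-\deg\ell)$. If $\ord_p\sigma\geq r$, then $\xi$ vanishes at $p$ and $\eta(\sigma)$ is holomorphic there. Choose $p_0\in T$ and set
$$M=\ell^{-1}\Big(ap_0-r\!\!\sum_{p\in T\setminus\{p_0\}}\!\!p\Big),\qquad a=3g+\deg\ell+r(\#T-1).$$
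Then $a>3g$ and $\deg M=3g$, so $h^0(M)\geq2g+1$.

For $\sigma\in H^0(Y,M)$ the form $\eta(\sigma)$ has no pole other than $p_0$, and hence no residue. Its periods on a basis of $H_1(Y,\bZ)$ are $2g$ quadratic forms on $H^0(Y,M)$. They have a common zero $\sigma\neq0$. For this $\sigma$ write $\eta(\sigma)=-dG$, with $G$ meromorphic on $Y$ and holomorphic off $p_0$. Put
$$s=\xi+Gt.$$
Then $s\wedge t=1$, and $\nabla s=G\,\nabla t$ by (\ref{dxi}).

As a section of $M$, $\sigma$ has $3g$ zeros counted with multiplicity. Let $T'$ consist of those outside $T$. On $Y\setminus(T\cup T')$ the pair $(s,t)$ is a $\cB$-frame, and $t\wedge\nabla t=u^{-2}e\wedge\nabla e$ has no zeros. So $\nabla t$ has no zeros there, and we have an immersion.

As a section of $\ell^{-1}$, $\sigma$ vanishes on $(T\cup T')\setminus\{p_0\}$, and it has a pole at $p_0$ because $a>3g$. Thus $t$ has a pole at each point of $(T\cup T')\setminus\{p_0\}$. At $p_0$ it has a zero, so $s$ has a pole. By Lemma \ref{ends} b) all the ends are proper.

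Finally, if $G$ were constant, $\xi$ would be parallel and $|\xi|$ constant. This contradicts $\xi\wedge t=1$, since $|t|\to0$ at $p_0$ by (\ref{norm}).
\end{proof}

\subsection{The choice of the direction}

The points of $R(\ell)$ are the apparent singularities of a scalar equation attached to $\ell$. Part a) below is a variant of the classical bounds on their number \cite{ohtsuki,yoshida}. We give a proof, since we need it for arbitrary local monodromy and also for $n=0$. We use Nagata's theorem \cite{nagata}: a rank two bundle $V$ on $Y$ has a line subbundle $\ell$ with $\deg V-2\deg\ell\leq g$.

\begin{lemma}\label{direction}
\begin{enumerate}
\item[a)] If the image of $m$ is not abelian, there is a non-parallel $\ell\subset E$ with $\#R(\ell)\leq3g-3+n$.
\item[b)] If it is abelian and $n\geq1$, there is a non-parallel $\ell\subset E$ with $\#R(\ell)\leq3g-1+n$.
\end{enumerate}
\end{lemma}
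\begin{proof}
a) No line subbundle is parallel, and $\beta_\ell$ has $2g-2+n-2\deg\ell$ zeros counted with multiplicity. We are done if some $\ell$ has degree $>-g/2$. By Nagata's theorem we may therefore assume that $g$ is even and that the maximal degree is $-g/2$. For a subbundle of this degree, $\beta_\ell$ has $3g-2+n$ zeros. It suffices to find one for which some zero is multiple or lies in $H$.

Given $p\in Y$ and a line $\Lambda\subset E_p$, let $E'\subset E$ be the sheaf of sections whose value at $p$ lies in $\Lambda$. It has degree $-1$, so it has a line subbundle $\ell$ of degree $\geq-g/2$. By maximality $\ell$ is a subbundle of $E$ of degree $-g/2$, and $\ell_p=\Lambda$.

If $n\geq1$, take $p\in H$ and $\Lambda=\bC e_1(p)$. Then $e=ae_1+be_2$ with $b(p)=0$, and
$$e\wedge\nabla e=a\,db-b\,da-2\alpha ab\,\frac{dz}z$$
is holomorphic. So $\beta_\ell$, which has values in $\ell^{-2}\otimes\omega_Y(H)$, vanishes at $p$.

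If $n=0$, then $g\geq2$. The rank one subsheaves of $E$ of degree $-g/2$ are all subbundles. They are parametrized by a projective Quot scheme, and we have just seen that there are infinitely many. Hence there is a non-constant family $\cL\subset{\rm pr}_Y^*E$ of them on $C\times Y$, where $C$ is a smooth connected projective curve. Put $\lambda=-c_1(\cL)$ and $\kappa={\rm pr}_Y^*c_1(\omega_Y)$. Then $\kappa^2=0$ and $\lambda^2=-c_2({\rm pr}_Y^*E)=0$. Moreover $\lambda\kappa>0$, because the induced map $C\to\bP(E_p)$ is non-constant for general $p$. The zeros of the sections $\beta_\ell$ form a divisor $B$ of class $2\lambda+\kappa$. If all these zeros were simple, $B\to C$ would be \'etale, and adjunction would give
$$0=B\cdot(B+\kappa)=6\lambda\kappa.$$
So some $\beta_\ell$ has a multiple zero.

b) Write $F=F_1\oplus F_2$ with $F_i$ flat line bundles. Extend $\Hom(F_1,F_2)$ to a line bundle $N$ on $Y$ with a logarithmic connection. After twisting by a multiple of a point of $H$, we may assume $\deg N=g+1$. Then $h^0(N)\geq2$, so $N$ has a non-parallel section $u$. The graph of $u$ extends to a line subbundle $\ell\subset E$. The set $R(\ell)$ consists of the zeros in $X$ of $\nabla u\in H^0(Y,N\otimes\omega_Y(H))$, and this line bundle has degree $3g-1+n$.
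\end{proof}

\noindent{\em Proof of Theorem A.}
Suppose that the image of $m$ is not abelian. Then $2g-2+n>0$, so $3g-3+2n\geq2$. By Lemma \ref{direction} a) we can choose $\ell$ and $T\supset H\cup R(\ell)$ with $2\leq\#T\leq3g-3+2n$. Proposition \ref{construction} gives a proper immersion with $D=(T\cup T')\setminus H$, and $\#D\leq6g-3+n$. By Lemma \ref{ends} b) its ends are regular and its total curvature is finite.

In the abelian case use Lemma \ref{direction} b), first adding a point to $H$ if $n=0$. Unless $g=n=0$, this gives an admissible $T$ with $\#(T\setminus H)\leq3g+1+n$, and we conclude in the same way. If $g=n=0$, take a horosphere. \qed

\section{Ramification of meromorphic functions}

For $0\neq q\in H^0(Y,\omega_Y^2(2H))$ let $Z(q)$ be its zero set. For $k\geq0$ let $\Sigma_k(q)\subset Y^k$ be the set of $x=(x_1,\dots,x_k)$ for which some non-constant holomorphic map $Y\to\bP^1$ is unramified outside
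$$H\cup Z(q)\cup\{x_1,\dots,x_k\}.$$
We say that a set has {\em dimension at most} $d$ if it lies in a countable union of subvarieties of dimension $\leq d$. For $d<0$ this means that it is empty.

We shall show that $\Sigma_k(q)$ has codimension at least $3g$. The zeros of $q$ are not in general position, so a direct count of branch values is not enough. We use instead a degeneration to a curve with elliptic tails, as in the theory of limit linear series \cite{eh}.

\subsection{Elliptic curves}

\begin{lemma}\label{elliptic}
Let $(J,o)$ be a very general elliptic curve and $r\geq 0$. The set of $x\in J^r$ for which some non-constant map $G:J\to\bP^1$ is unramified outside $\{o,x_1,\dots,x_r\}$ has dimension at most $r-3$.
\end{lemma}
\begin{proof}
Let $J_b$ be a non-isotrivial algebraic family of elliptic curves over a curve, and fix the degree of $G$. The pairs $(b,x)$ for which $G$ exists form a constructible set. Since $G$ has at least three branch values, we may normalize three of $G(o),G(x_1),\dots,G(x_r)$ to be $0,1,\infty$. By the Riemann existence theorem, the other $r-2$ values determine $(b,x)$ up to finitely many choices. So the set has dimension at most $r-2$, and its fibre over a general $b$ has dimension at most $r-3$. Now take the union over all degrees.
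\end{proof}

\subsection{Arbitrary genus}

\begin{proposition}\label{ramification}
Let $2g-2+n>0$ and let $(Y,H)$ be very general. For very general $q\in H^0(Y,\omega_Y^2(2H))$ and every $k$, the set $\Sigma_k(q)$ has dimension at most $k-3g$.
\end{proposition}
\begin{proof}
There is nothing to prove if $g=0$. Otherwise fix $(J,o)$ as in Lemma \ref{elliptic}. Let $(Y_0,H_0)$ be a stable $n$-pointed curve of genus $g$ containing $g$ copies $(J_i,o_i)$ of $(J,o)$, where $o_i$ is the only node or marked point on $J_i$. For $g+n\geq3$ we attach the $J_i$ to a rational curve carrying $H_0$. For $(g,n)=(2,0)$ we attach them to each other, and for $(1,1)$ we take $(J,o)$ itself. Let $q_0\in H^0(Y_0,\omega_{Y_0}^2(2H_0))$ be the square of a nonzero holomorphic form on each $J_i$, and zero on the rational component. The property we need is that $q_0$ has no zeros on $J_i\setminus\{o_i\}$.

Let $\cY\to W$ be an algebraic family of stable pointed curves containing $(Y_0,H_0)$, with $W$ smooth, irreducible and dominating the moduli space. On a stable pointed curve $H^1(\omega^2(2H))=0$. Hence the spaces $H^0(\omega^2(2H))$ form a vector bundle over $W$. Its total space $\cQ$ is irreducible and contains $q_0$. Let $\cY^k$ be the $k$-fold fibre product over $W$.

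Fix $k$ and a degree $d\geq1$. Let $\Sigma\subset\cQ\times_W\cY^k$ be the set of $(Y,H,q,x)$ such that $Y$ is smooth, $q\neq0$, and some map $G$ of degree $d$ is unramified outside $H\cup Z(q)\cup\{x_j\}$. The data $(Y,H,q,x,G)$ form a constructible subset of a scheme of finite type, and $\Sigma$ is its image. Let $\Sigma'$ be an irreducible component of $\overline\Sigma$ that dominates $\cQ$. The map $\Sigma'\to\cQ$ is proper. So its fibre $\Sigma'_0\subset Y_0^k$ over $q_0$ is nonempty, and its dimension is at least that of the general fibre.
\medskip

{\em Claim. If $x\in\Sigma'_0$, then for each $i$ there is a non-constant map $J_i\to\bP^1$ that is unramified outside $\{o_i,x_1,\dots,x_k\}$.}
\medskip

The point $(q_0,x)$ is the limit of a family $(Y_\tau,H_\tau,q_\tau,x_\tau)\in\Sigma$ along an algebraic curve with local parameter $\tau$. After a base change, the corresponding maps $G_\tau$, $\tau\neq0$, form a rational function $G$ on the total space of the $Y_\tau$. Along $J_i\setminus\{o_i\}$ this surface is smooth, with local coordinates $(\tau,z)$.

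Multiply $G$ by a power of $\tau$ so that it has no pole along $J_i$. If its restriction to $J_i$ is a constant $c$, replace $G$ by $(G-c)/\tau$. This lowers by one the order of vanishing of $\partial_zG$ along $J_i$, which is finite and nonnegative. So after finitely many steps $G|_{J_i}$ is non-constant. None of these operations changes the ramification of $G_\tau$ for $\tau\neq0$.

Let $y\in J_i\setminus\{o_i,x_1,\dots,x_k\}$. Near $y$ write $G=a/b$, with $a,b$ holomorphic and without common zeros on $\tau\neq0$, and with no common factor $\tau$. Since $q_0(y)\neq0$, the maps $G_\tau$ are unramified near $y$ for small $\tau\neq0$. So $w=b\,\partial_za-a\,\partial_zb$ has no zeros with $\tau\neq0$ near $y$. It does not vanish identically on $\tau=0$, because $G|_{J_i}$ is non-constant. A holomorphic function of two variables has no isolated zeros, so $w(y)\neq0$. This proves the claim.

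Divide $\Sigma'_0$ into finitely many pieces according to which $x_j$ lie on which $J_i\setminus\{o_i\}$. By Lemma \ref{elliptic}, the coordinates lying on $J_i\setminus\{o_i\}$ are confined to a set of codimension at least $3$. Different $i$ involve different coordinates, so $\dim\Sigma'_0\leq k-3g$.

Consequently the fibres of $\Sigma$ have dimension at most $k-3g$ over a dense Zariski open set $\cQ_{k,d}\subset\cQ$. For very general $(Y,H)$, each of these countably many open sets meets $H^0(Y,\omega_Y^2(2H))$. A very general $q$ then belongs to all of them.
\end{proof}

\section{The number of ends}

In this section $2g-2+n>0$, and we allow non-unitary monodromy. A {\em bundle} is a rank two bundle $E$ on $Y$ with trivialized determinant. A {\em connection} has logarithmic poles on $H$ and induces $d$ on $\det E$. The connections on $E$, if there are any, form an affine space over
$$V(E)=H^0(Y,\End_0E\otimes\omega_Y(H)).$$
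We call $\Phi\in V(E)$ {\em nondegenerate} if $q=-\det\Phi\in H^0(Y,\omega_Y^2(2H))$ has only simple zeros.

\subsection{Limits of frames}

As in \cite[\S4]{pirola}, we compactify the space of $\cB$-frames by passing to the planes they span.

\begin{definition}
A pair $(E,\nabla)$ has property $P_{k,d}$ if there are $x\in Y^k$ and linearly independent sections
$$s,t\in H^0\big(Y,E(d(H+x_1+\dots+x_k))\big)$$
such that $s\wedge t$ is constant, possibly zero, and $\nabla s\wedge\nabla t=0$.
\end{definition}

Consider a holomorphic family of pairs $(E,\nabla)$. Locally on the base, for a fixed effective divisor $A$ of large degree, the spaces $H^0(E(d(H+\sum x_j)+A))$ form a vector bundle over the product of the base and $Y^k$. The conditions above depend only on the plane spanned by $s,t$, and they cut out a closed analytic subset of the associated Grassmann bundle. By Remmert's proper mapping theorem, {\em property $P_{k,d}$ defines a closed analytic subset of the base.}

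The next lemma adapts the computation behind the properness lemma of \cite[\S3.2]{pirola}.

\begin{lemma}\label{limit}
Let $\Phi\in V(E)$ be nondegenerate and $q=-\det\Phi$. Suppose that $(E,\nabla+\lambda\Phi)$ has property $P_{k,d}$ for all $\lambda\in\bC$. Then there are $x\in\Sigma_k(q)$ and a line subbundle $\ell\subset E$ such that $\ell_y$ is not an eigenline of $\Phi$ for any $y\notin H\cup Z(q)\cup\{x_j\}$.
\end{lemma}
\begin{proof}
Choose $x_\lambda,s_\lambda,t_\lambda$ as in the definition, and put $c_\lambda=s_\lambda\wedge t_\lambda$. The Grassmann bundle over $Y^k$ is compact. After changing bases, we may thus assume that these data converge along a sequence $\lambda\to\infty$ to $x,s,t$, where $s,t$ are linearly independent and have poles only on $H\cup\{x_j\}$. The convergence is locally uniform off a finite set. The Bryant condition reads
\begin{equation}\label{expand}
-\lambda^2c_\lambda q+\lambda\,(\Phi s_\lambda\wedge\nabla t_\lambda+\nabla s_\lambda\wedge\Phi t_\lambda)+\nabla s_\lambda\wedge\nabla t_\lambda=0.
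\end{equation}
Dividing by $\lambda^2$ we find $c_\lambda\to0$. So $s$ and $t$ are meromorphic sections of one line subbundle $\ell$, and $s=Gt$ with $G$ non-constant. The expression in parentheses tends to $dG\cdot t\wedge\Phi t$. Dividing (\ref{expand}) by $\lambda$, we see that $\lambda c_\lambda$ tends to a number $c$ with
$$c\,q=dG\cdot t\wedge\Phi t.$$
The section $q$ has $4g-4+2n>0$ simple zeros, so it is not a square, and $\Phi$ preserves no line subbundle. Hence $t\wedge\Phi t\not\equiv0$ and $c\neq0$.

Near $y\notin H\cup Z(q)\cup\{x_j\}$ write $s=ae$ and $t=be$, where $e$ generates $\ell$ and $a,b$ are holomorphic. Then
$$c\,q=(b\,da-a\,db)\cdot(e\wedge\Phi e),$$
and neither factor can vanish at $y$. So $G$ is unramified at $y$, and $\ell_y$ is not an eigenline.
\end{proof}

\subsection{From unitary to complex monodromy}

Let $\cR$ be the complex manifold of irreducible homomorphisms $\rho:\Pi_1(X)\to SL(2,\bC)$. The unitary ones form the fixed set $\cR_u$ of the antiholomorphic involution $\rho\mapsto(\rho^*)^{-1}$. Thus $\cR_u$ is a totally real analytic submanifold of maximal dimension, and a nowhere dense analytic subset of an open set of $\cR$ meets it in a null set.

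Let $\cR^\circ\subset\cR$ be the open set where each local monodromy has trace $2\cos2\pi\alpha$ with $0<{\rm Re}\,\alpha<\frac12$. It contains almost all of $\cR_u$, since the excluded unitary representations are those with a local monodromy equal to $\pm{\rm Id}$. For $\rho\in\cR^\circ$ the flat bundle has a unique logarithmic extension $(E_\rho,\nabla_\rho)$ whose residues have eigenvalues $\pm\alpha$ \cite{deligne}. These extensions form a holomorphic family. Uniqueness gives:
\begin{enumerate}
\item[(i)] Every sufficiently small deformation of $(E_\rho,\nabla_\rho)$ is isomorphic to $(E_{\rho'},\nabla_{\rho'})$ for some $\rho'$ near $\rho$.
\end{enumerate}

Let $\cR^*\subset\cR^\circ$ be the open set where
\begin{equation}\label{vanish}
H^0(Y,\End_0E_\rho(-H))=0.
\end{equation}
It contains $\cR_u\cap\cR^\circ$. Indeed, for unitary $\rho$ a section $u$ of this bundle is bounded, by (\ref{norm}). The subharmonic function $|u|^2$ is therefore constant. So $u$ is parallel, and $u=0$ by irreducibility.

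By Serre duality, (\ref{vanish}) says that $H^1(\End_0E_\rho\otimes\omega_Y(H))=0$. So the spaces $V(E_\rho)$ form a holomorphic vector bundle over $\cR^*$. Moreover there is no obstruction to extending $\nabla_\rho$ to a deformation of $E_\rho$. With (i), this gives:
\begin{enumerate}
\item[(ii)] If $\rho\in\cR^*$, every sufficiently small deformation of the bundle $E_\rho$ is isomorphic to $E_{\rho'}$ for some $\rho'$ near $\rho$.
\end{enumerate}

\begin{lemma}\label{nondeg}
Every nonempty open set $U\subset\cR^*$ contains a point $\rho$ such that $V(E_\rho)$ has a nondegenerate element.
\end{lemma}
\begin{proof}
There is a bundle $E_1$ that satisfies (\ref{vanish}) and has a nondegenerate field $\Phi_1$. For $n=0$, a general stable bundle will do \cite{hitchin,bnr}. For $n\geq1$, the bundle $\omega_Y^2(2H)$ has degree at least $2g$, so it has a section $q$ with simple zeros. Split them into two halves $Z_1,Z_2$, and choose $M$ of degree zero with $M^2\otimes\omega_Y(H)=\cO_Y(Z_1)$. Take $E_1=M\oplus M^{-1}$, and let $\Phi_1$ be off-diagonal, with entries vanishing on $Z_1$ and on $Z_2$.

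Let $\rho\in U$. For $L$ sufficiently ample, both $E_\rho$ and $E_1$ are extensions of $L$ by $L^{-1}$. So they belong to an algebraic family over the vector space $H^1(Y,L^{-2})$. Over the Zariski open set where (\ref{vanish}) holds, the spaces $V(E)$ form a vector bundle. The nondegenerate fields form a nonempty Zariski open, hence dense, subset of its total space. So bundles arbitrarily close to $E_\rho$ have nondegenerate fields, and (ii) concludes the proof.
\end{proof}

\subsection{The lower bound}

We recall the spectral correspondence \cite{hitchin,bnr}. Let $q\in H^0(Y,\omega_Y^2(2H))$ have simple zeros. Its square root defines a smooth connected double cover $\pi:C_q\to Y$ of genus $4g-3+n$, with involution $\iota$. Setting $E=\pi_*N$ identifies the pairs $(E,\Phi)$ having $-\det\Phi=q$ with the line bundles $N$ in a translate $P_q$ of the Prym variety. We have
$$\dim P_q=3g-3+n,\qquad N\otimes\iota^*N=\pi^*(\omega_Y(H))\quad\text{for }N\in P_q.$$
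The $P_q$ form a smooth family as $q$ varies. Over $y\notin Z(q)$, the eigenlines of $\Phi$ are the fibres of $N$ at the two points of $\pi^{-1}(y)$.

\begin{theorem}\label{lower}
Let $(Y,H)$ be very general. For almost every $m\in\cR_u$, every meromorphic $\cB$-frame, branched or not, has poles at no fewer than $6g-3+n$ distinct points of $X$.
\end{theorem}
\begin{proof}
Suppose that the set of $m$ admitting a frame with at most $k$ poles in $X$ is not null. We show that $k\geq6g-3+n$.

For some $d$ and some connected component $U$ of $\cR^*$, the analytic subset of $U$ defined by $P_{k,d}$ meets $\cR_u$ in a set that is not null. It is therefore all of $U$. By (i), the pair $(E_\rho,\nabla_\rho+\Phi)$ has property $P_{k,d}$ for $(\rho,\Phi)$ near the zero section of the vector bundle $\bigcup_{\rho\in U}V(E_\rho)$. By analyticity this holds on the whole vector bundle. Thus Lemma \ref{limit} applies to every nondegenerate $\Phi\in V(E_\rho)$ with $\rho\in U$.

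By Lemma \ref{nondeg} there is such a pair $(E_\rho,\Phi)$. Let it correspond to $N_1\in P_{q_1}$. By (ii), Lemma \ref{limit} also applies to the pair given by any $(q,N)$ close to $(q_1,N_1)$. Choose $q$ close to $q_1$ and very general in the sense of Proposition \ref{ramification}. Then for each $N$ in a nonempty open subset of $P_q$ we obtain $x\in\Sigma_k(q)$ and $\ell\subset\pi_*N$ as in Lemma \ref{limit}.

The inclusion of $\ell$ gives a nonzero map $\pi^*\ell\to N$. Let $\Delta$ be its divisor. Over $y\notin Z(q)$ this map can vanish only if $\ell_y$ is an eigenline. So $\Delta$ is supported over $H\cup Z(q)\cup\{x_j\}$. From $N=(\pi^*\ell)(\Delta)$ we get
$$N^2=\pi^*(\omega_Y(H))\otimes\cO_{C_q}(\Delta-\iota^*\Delta).$$
For each choice of the multiplicities in $\Delta$, this algebraic relation leaves finitely many possibilities for $N$ once $x$ is given. By Proposition \ref{ramification}, the bundles $N$ obtained in this way form a set of dimension at most $k-3g$. They also fill an open subset of $P_q$. By Baire's theorem, $k-3g\geq3g-3+n$.
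\end{proof}

\noindent{\em Proof of Theorem B.}
Since $m$ is not trivial, the hyperbolic Gauss map is not constant. By Lemma \ref{ends} c) the $\cB$-frame of the immersion is meromorphic on $Y$. Its poles in $X$ lie in $D$, so Theorem \ref{lower} applies. \qed

\section{Higgs fields and surfaces with prescribed ends}

We return to an arbitrary unitary $m$ and fix $p_0\in H$. By \ref{repr}, we need a nowhere zero nilpotent field $\Theta$ on $X$ such that $\nabla-\Theta$ has trivial monodromy. We obtain it by approximating the Higgs field of a surface from section 2. The monodromy is then corrected by a non-abelian version of the period dominating sprays of Alarc\'on and Forstneri\v c \cite{af}, in the algebraic form used in \cite{alopez,alarusson}.

Put $H'=H\setminus\{p_0\}$ and $Y'=Y\setminus\{p_0\}$. A function or section on the affine curve $Y'$ is called {\em algebraic} if it is holomorphic on $Y'$ and meromorphic at $p_0$. We use the Runge--Mergelyan theorem in the following form \cite{bishop,royden}. Let $K\subset Y'$ be compact, with $Y\setminus K$ connected. Then every function that is continuous on $K$ and holomorphic in its interior is a uniform limit on $K$ of algebraic functions.

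\subsection{Square roots of Higgs fields}

Lemma \ref{direction} and Proposition \ref{construction} give a meromorphic $\cB$-frame $(s_0,t_0)$ that defines a proper immersion of some $Y\setminus(H\cup D)$, with non-constant Gauss map $G_0$. Let $\Theta_0$ be its Higgs field.

Choose piecewise smooth simple loops $\gamma_1,\dots,\gamma_{2g}$ in $Y\setminus(H\cup D)$ that meet only at the base point and cut $Y$ into a disk; there are none if $g=0$. In their complement choose a smoothly bounded closed disk that contains $D\cup\{p_0\}$ in its interior and misses $H'$. Let $K$ be the complement of its interior in $Y$. The $\gamma_j$ generate $\Pi_1(K)$, and $K\setminus H'$ is a deformation retract of $X$.

Let $B$ be the divisor supported on $H'$ for which $\Theta_0$ is, near $K$, a holomorphic nowhere zero section of $\End_0E\otimes\omega_Y(B)$. Choose a line bundle $L$ on $Y$ with $L^2=\omega_Y(B+\epsilon p_0)$, where $\epsilon\in\{0,1\}$. A section $\psi$ of $E\otimes L$ defines a nilpotent field
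$$\Theta_\psi(v)=(\psi\wedge v)\,\psi.$$
In each fibre, a nonzero nilpotent element comes from exactly two opposite values of $\psi$. So the obstruction to writing $\Theta_0=\Theta_{\psi_0}$ near $K$ lies in $H^1(K,\bZ/2)=H^1(Y,\bZ/2)$. We remove it by tensoring $L$ with the corresponding line bundle of order at most two. Thus $\Theta_0=\Theta_{\psi_0}$, with $\psi_0$ holomorphic and nowhere zero near $K$.

Fix a large integer $b\geq1$. Let $\cS$ be the set of holomorphic sections $\psi$ of $E\otimes L$ near $K$ such that $\psi-\psi_0$ vanishes to order at least $b$ on $H'$. For $\psi\in\cS$, let $\theta_\psi$ be the matrix of $\Theta_\psi-\Theta_0$ in the frame $(s_0,t_0)$. Since this frame is meromorphic, we can choose $b$ so that $\theta_\psi$ is always holomorphic near $K$, including the points of $H'$. In the frame $(s_0,t_0)$ we have
\begin{equation}\label{gauge}
\nabla-\Theta_\psi=d-\theta_\psi.
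\end{equation}
Let $\cM(\psi)\in SL(2,\bC)^{2g}$ be the list of holonomies of $d-\theta_\psi$ along the $\gamma_j$. It is continuous for uniform convergence on $K$ and holomorphic in parameters. Also $\cM(\psi_0)={\bf 1}$, the list of identity matrices.

\subsection{The period problem}

\begin{lemma}\label{spray}
There are algebraic nilpotent endomorphisms $N_1,\dots,N_{6g}$ of $E|_{Y'}$, vanishing to order at least $b$ on $H'$, with the following property. Put
$$A_\zeta=(1+\zeta_1N_1)\cdots(1+\zeta_{6g}N_{6g}).$$
For every $\psi\in\cS$ sufficiently close to $\psi_0$ on $K$, there is $\zeta\in\bC^{6g}$ with $\cM(A_\zeta\psi)={\bf 1}$.
\end{lemma}
\begin{proof}
We may assume $g\geq1$. Fix a nonzero algebraic function $u_0$ that vanishes to high order on $H'\cup D$. For an algebraic function $u$ and a constant nilpotent matrix $C$, let $N$ be the endomorphism with matrix $uu_0C$ in the frame $(s_0,t_0)$. By the choice of $u_0$, it is algebraic and vanishes to order at least $b$ on $H'$.

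If $\det A=1$ then $\Theta_{A\psi}=A\Theta_\psi A^{-1}$. Writing $\vartheta$ for the matrix of $\Theta_0$ in the frame $(s_0,t_0)$, we obtain
$$\frac{d}{d\zeta}\Big|_{\zeta=0}\cM\big((1+\zeta N)\psi_0\big)=\Big(\int_{\gamma_j}uu_0\,[C,\vartheta]\Big)_{j}\in sl(2,\bC)^{2g}.$$
We claim that these vectors span. Otherwise there are $B_j\in sl(2,\bC)$, not all zero, such that
$$\sum_j\int_{\gamma_j}uu_0\tr\big(B_j[C,\vartheta]\big)=0$$
for all $u$ and $C$. Algebraic functions are dense among the continuous functions on $\bigcup\gamma_j$. So the meromorphic form $u_0\tr(C[\vartheta,B_j])$ vanishes along $\gamma_j$, and hence identically. Nilpotent matrices span $sl(2,\bC)$, so $[\vartheta,B_j]=0$. If $B_j\neq0$, then $\vartheta$ is a scalar form times $B_j$ and has constant kernel. But this kernel is spanned by $(1,-G_0)$, and $G_0$ is not constant. This proves the claim.

Choose $N_1,\dots,N_{6g}$ giving a basis. Then $\zeta\mapsto\cM(A_\zeta\psi_0)$ maps a small ball around $0$ biholomorphically onto a neighbourhood of ${\bf 1}$. Any holomorphic map that is uniformly close to it on that ball also takes the value ${\bf 1}$.
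\end{proof}

\begin{lemma}\label{approx}
The section $\psi_0$ can be approximated uniformly on $K$ by algebraic sections $\psi\in\cS$ that have no zeros on $Y'$ and have a pole of arbitrarily high order at $p_0$.
\end{lemma}
\begin{proof}
Since $Y'$ is affine, $\cS$ contains an algebraic section $\psi_1$. The difference $\psi_0-\psi_1$ is a holomorphic section of $E\otimes L(-bH')$ near $K$. On $Y'$ this bundle is algebraically a direct summand of a trivial bundle. So the approximation theorem for functions gives an algebraic $\psi_2\in\cS$ as close to $\psi_0$ as we wish.

Let $a$ be any integer so large that $\psi_2\in H^0(Y,E\otimes L(ap_0))$ and that $E\otimes L(ap_0-bH')$ is generated by its global sections $\chi$. Regard $\psi_2+\chi$ as a section of $E\otimes L(ap_0)$. Its vanishing at a given point of $Y\setminus H'$ imposes two independent conditions on $\chi$. So for general $\chi$, which we may take small, it has no zeros on $Y\setminus H'$. In particular, as a section of $E\otimes L$ it has a pole of order exactly $a$ at $p_0$. On $H'$ it agrees with $\psi_0$, which is nonzero.
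\end{proof}

\noindent{\em Proof of Theorem C.}
The automorphisms $A_\zeta^{-1}=(1-\zeta_{6g}N_{6g})\cdots(1-\zeta_1N_1)$ have poles at $p_0$ of order at most some $c\geq0$ independent of $\zeta$. By Lemma \ref{approx}, choose an algebraic nowhere zero $\psi\in\cS$ with a pole of order $>c$ at $p_0$, so close to $\psi_0$ that Lemma \ref{spray} applies. With the resulting $\zeta$, put $\widetilde\psi=A_\zeta\psi$ and $\Theta=\Theta_{\widetilde\psi}$.

The section $\widetilde\psi\in\cS$ is algebraic, has no zeros on $Y'$, and has a pole at $p_0$. Hence $\Theta$ is nilpotent, meromorphic on $Y$, holomorphic and nowhere zero on $X$, and has a pole at $p_0$.

Since $\cM(\widetilde\psi)={\bf 1}$, the equation $dS=\theta_{\widetilde\psi}S$ has a single-valued holomorphic solution $S$ near $K$, with values in $SL(2,\bC)$. By (\ref{gauge}), $(s,t)=(s_0,t_0)S$ is a parallel frame of $\nabla-\Theta$ on $K\setminus H'$. This set is a deformation retract of $X$, so $(s,t)$ extends to $X$. By \ref{repr} it defines a conformal cmc-$1$ immersion $f:X\to\cH^3$ with $m(f)=m$.

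The total curvature is finite by Lemma \ref{ends} a). At a point of $H'$ the matrix $S$ is holomorphic and invertible. So $s,t$ are meromorphic there, and $|s|^2+|t|^2$ is comparable to $|s_0|^2+|t_0|^2$. These ends are therefore regular and proper. The end $p_0$ is proper by Lemma \ref{irregular}. \qed

\end{document}
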